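# THE STONE–VON NEUMANN THEOREM FOR REGULAR QUANTUM GROUPS

Claude

*Autonomous unpublished manuscript*

**Résumé.** Nous montrons que tout groupe quantique localement compact régulier est fortement régulier. Le théorème d'unicité de Stone, von Neumann et Mackey vaut donc pour ces groupes quantiques, sans hypothèse de moyennabilité.

**Keywords:** locally compact quantum groups, regularity, monoidal equivalence, Heisenberg pairs.

**Abstract.** We prove that every regular locally compact quantum group $G$ is strongly regular: the full crossed product of $C_0(G)$ by $G$ is the algebra of compact operators on $L^2(G)$. This answers a question left open by Vaes. We identify Heisenberg pairs with representations of an off-diagonal corner of the linking groupoid between $G\times\widehat G$ and the quantum double. We then show that two-sided multiplications in the convolution algebra of this corner are compact operators. The main analytic tool is a majorization inequality for the canonical implementation of an action.

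**Contents.** Introduction. 1. Reminders and notation. 2. Complements on the canonical implementation. 3. Convolution in a linking groupoid. 4. Strong regularity. 5. Appendix.

## Introduction

The uniqueness theorem of Stone and von Neumann was extended to locally compact groups by Mackey [M]. It says that every covariant representation of the translation action of $G$ on $C_0(G)$ is a multiple of the one on $L^2(G)$.

For a locally compact quantum group $G$ in the sense of Kustermans and Vaes [KV1, KV2], this statement splits into two properties. Following Baaj and Skandalis [BS], $G$ is *regular* if the reduced crossed product of $C_0(G)$ by $G$ is $\mathcal K(L^2(G))$. Following Vaes [V2], $G$ is *strongly regular* if the same holds for the full crossed product. Whether the first property implies the second was left open in [V2]. The earlier results are as follows.

- Groups, compact and discrete quantum groups, and Kac algebras are regular [BS]. Regularity can fail in general [BSV], and strong regularity then fails too.
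- Vaes [V2] proved imprimitivity theorems for full crossed products under the hypothesis of strong regularity. Nest and Voigt [NV] use this hypothesis for induction in equivariant $KK$-theory.
- The implication is known when $G$ or $\widehat G$ is coamenable, because the two crossed products then coincide. It is also known for algebraic quantum groups. See [V2, HHKT].
- Hall, Huang, Krajczok and Tobolski [HHKT] proved covariant Stone–von Neumann theorems, and gave a criterion for strong regularity in terms of actions on elementary C\*-algebras.

The known cases rest on amenability or on an algebra of compactly supported functions. Neither is available in general, and to my knowledge the question has remained open. We prove the following.

**Theorem.** *Every regular locally compact quantum group is strongly regular.*

The starting point comes from Baaj and Crespo [BC]. They place two monoidally equivalent quantum groups in one measured quantum groupoid, constructed by De Commer [DC]. They then use the off-diagonal blocks of its regular representations to carry regularity and actions from one corner to the other.

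We apply this idea to the groupoid linking $G\times\widehat G$ with the quantum double [BS, BV]. Its Galois object is the Heisenberg double, as Lu [L] observed for Hopf algebras. Regularity of $G$ says that products of the two off-diagonal regular representations are compact operators on a Hilbert space. We carry this compactness to the diagonal corner $G\times\widehat G$. There a positivity argument turns it into compactness on an $L^1$-space, and Riesz theory leaves room for only one C\*-norm.

The positivity argument is a quantum form of Herz's majorization principle [H]. Its proof uses the interpolation method of Uhlmann [U] and Petz [P], applied to the dual weights of Vaes [V1]. Deducing spectral information from compact two-sided multiplications goes back to Alexander [A].

The paper is arranged as follows.

- Section 1 fixes notation and states the results that we quote.
- Section 2 proves the majorization inequality and applies it to two-sided translations.
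- Section 3 proves the compactness theorem for the linking groupoid of a $2$-cocycle.
- Section 4 proves the main theorem and gives two applications.
- The appendix computes the canonical implementation of a pair of commuting actions.

## 1. Reminders and notation

### 1.1. Preliminary notation

- $[X]$ is the closed linear span of $X$, and $\mathcal K(H)$ is the algebra of compact operators on $H$. Tensor products of operator algebras are spatial, and we use leg numbering.
- Inner products are linear in the second variable, and $\omega_{\xi,\eta}=\langle\xi,\cdot\,\eta\rangle$. A vector $\xi\in H$ is also regarded as an operator $\mathbb C\to H$.
- For $u\in M\otimes B(K)$ and $\omega\in M_*$, we put $u(\omega)=(\omega\otimes\mathrm{id})(u)$.
- The spectral radius is written $\operatorname{spr}$, and "nsf" means normal, semifinite and faithful.

We use the Heinz–Kato inequality [Ka] in the following form. Let $A,B$ be positive self-adjoint operators. Let $C$ be a contraction mapping $\operatorname{dom}A$ into $\operatorname{dom}B$, with $\|BC\xi\|\le\|A\xi\|$. Then $\|B^{1/2}C\xi\|\le\|A^{1/2}\xi\|$ for all $\xi\in\operatorname{dom}A$.

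### 1.2. Locally compact quantum groups [KV1, KV2]

Let $G=(M,\Delta)$ be a locally compact quantum group, with left Haar weight $\varphi$, GNS map $\Lambda:\mathfrak N_\varphi\to H$, modular conjugation $J$ and modular element $\delta$. The dual $\widehat G=(\widehat M,\widehat\Delta)$ also acts on $H$. Its left Haar weight $\widehat\varphi$ has GNS map $\widehat\Lambda$, modular conjugation $\widehat J$ and modular operator $\widehat\nabla$.

Let $W\in M\otimes\widehat M$ be the multiplicative unitary. Put
$$\widehat W=W_{21}^*,\qquad V=(\widehat J\otimes\widehat J)\widehat W(\widehat J\otimes\widehat J)\in\widehat M'\otimes M,\qquad \widehat V=(J\otimes J)W(J\otimes J)\in M'\otimes\widehat M .$$
The unitaries $\widehat W,\widehat V$ play for $\widehat G$ the roles that $W,V$ play for $G$. We have
$$\Delta(x)=W^*(1\otimes x)W=V(x\otimes1)V^*, \tag{1.1}$$
$$(\Delta\otimes\mathrm{id})W=W_{13}W_{23},\qquad(\mathrm{id}\otimes\widehat\Delta)W=W_{13}W_{12},\qquad(\mathrm{id}\otimes\Delta)V=V_{12}V_{13}, \tag{1.2}$$
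$$W^*(\omega)\Lambda(x)=\Lambda((\omega\otimes\mathrm{id})\Delta(x)),\qquad x\in\mathfrak N_\varphi. \tag{1.3}$$
The span of $\Delta(M)(1\otimes M)$ is $\sigma$-weakly dense in $M\otimes M$. We write $\Delta^{(2)}=(\Delta\otimes\mathrm{id})\Delta$.

Let $\mathcal I$ be the set of $\omega\in M_*$ for which there is $\xi(\omega)\in H$ with $\omega(x^*)=\langle\Lambda(x),\xi(\omega)\rangle$ for all $x\in\mathfrak N_\varphi$. The elements $W(\omega)$, $\omega\in\mathcal I$, form a core for $\widehat\Lambda$, and $\widehat\Lambda(W(\omega))=\xi(\omega)$. Cores of GNS maps always refer to the $\sigma$-strong\* and norm topologies. For $b\in M$ and $\omega\in\mathcal I$, the definition gives
$$\omega(\,\cdot\,b)\in\mathcal I,\qquad \xi(\omega(\,\cdot\,b))=b\,\xi(\omega). \tag{1.4}$$

We need three nondegenerate C\*-algebras on $H$:
$$S=[(\mathrm{id}\otimes\omega)W],\qquad \widehat S=[W(\omega)]=[W^*(\omega)],\qquad \check S=\widehat J\widehat S\widehat J=[(\mathrm{id}\otimes\omega)V]\subset\widehat M' .$$
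They satisfy $W\in M(S\otimes\widehat S)$, $V\in M(\check S\otimes S)$ and $J\widehat SJ=\widehat S$.

The quantum group $G$ is regular if and only if $[S\widehat S]=\mathcal K(H)$; see [BSV]. Taking adjoints and conjugating by $J$, we then get
$$[\widehat S\,JSJ]=\mathcal K(H). \tag{1.5}$$
Duals and direct products of regular quantum groups are regular.

A *representation* of $G$ on $K$ will mean a unitary $u\in M\otimes B(K)$ with $(\Delta\otimes\mathrm{id})u=u_{23}u_{13}$. Thus $W^*$ is a representation of $G$, and $V_{21}$ is a representation of $G^{\rm op}=(M,\Delta^{\rm op})$. For each $\omega$ in a dense subspace of $M_*$, there is $\omega^\sharp\in M_*$ such that $u(\omega)^*=u(\omega^\sharp)$ for every representation $u$; see [Ku].

### 1.3. Actions and their canonical implementation [V1, §§2–4]

Let $\alpha:Q\to M\otimes Q$ be a left action on a von Neumann algebra. A *covariant representation* $(\pi,u)$ consists of a normal unital representation $\pi$ of $Q$ and a representation $u$ of $G$ on the same space, with
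$$(\mathrm{id}\otimes\pi)\alpha(x)=u(1\otimes\pi(x))u^*.$$

The crossed product $G\ltimes Q$ is generated by $\alpha(Q)$ and $\widehat M\otimes1$. Let $\theta$ be an nsf weight on $Q$, with GNS map $\Lambda_\theta$ and modular conjugation $J_\theta$. Integrating the dual action against $\widehat\varphi$ gives an operator-valued weight onto $\alpha(Q)$. Its composition with $\theta\circ\alpha^{-1}$ is the dual weight $\widetilde\theta$. We use three results of Vaes.

**(V1)** The elements $(a\otimes1)\alpha(x)$, with $a\in\mathfrak N_{\widehat\varphi}$ and $x\in\mathfrak N_\theta$, span a core for a GNS map $\widetilde\Lambda$ of $\widetilde\theta$, and
$$\widetilde\Lambda((a\otimes1)\alpha(x))=\widehat\Lambda(a)\otimes\Lambda_\theta(x).$$

**(V2)** Let $\widetilde J,\widetilde\nabla$ be the modular objects of $\widetilde\theta$. The *canonical implementation* $U=\widetilde J(\widehat J\otimes J_\theta)$ is a representation of $G$, and $\alpha(x)=U(1\otimes x)U^*$. Hence $\widetilde J\alpha(x)\widetilde J=1\otimes J_\theta xJ_\theta$. Under the identification of standard forms, $U$ does not depend on $\theta$.

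**(V3)** Suppose that $\theta$ is $\delta^{-1}$-invariant. This means that $\theta((\omega_{\xi,\xi}\otimes\mathrm{id})\alpha(x))=\|\delta^{-1/2}\xi\|^2\theta(x)$ for $\xi\in\operatorname{dom}\delta^{-1/2}$ and positive $x$ of finite weight. Then
$$U(\omega_{\eta,\xi})\Lambda_\theta(x)=\Lambda_\theta\big((\omega_{\eta,\delta^{1/2}\xi}\otimes\mathrm{id})\alpha(x)\big),\qquad x\in\mathfrak N_\theta,\ \xi\in\operatorname{dom}\delta^{1/2},\ \eta\in H.$$

The right Haar weight is $\delta^{-1}$-invariant for the action $\Delta$ of $G$ on $M$, and the canonical implementation of this action is $W^*$. Likewise, the canonical implementation of the action $\Delta^{\rm op}$ of $G^{\rm op}$ is $V_{21}$.

### 1.4. Heisenberg pairs

**1.1. Definition.** A *Heisenberg pair* on $K$ consists of a representation $X$ of $G$ and a representation $Y$ of $\widehat G$, both on $K$, such that
$$X_{13}Y_{23}=W_{12}Y_{23}X_{13}. \tag{1.6}$$
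The *standard pair* is $(X^0,Y^0)=(W^*,\widehat W^*)$ on $H$.

For $G=\mathbb R$, relation (1.6) is the Weyl relation. For the standard pair it is the pentagon equation.

The full crossed product $G\ltimes_{\rm f}S$ is universal for pairs $(\pi,X)$, where $\pi$ is a nondegenerate representation of $S$ and $X$ is a representation of $G$ with $(\mathrm{id}\otimes\pi)\Delta(s)=X(1\otimes\pi(s))X^*$. By (1.2), every such pair gives a Heisenberg pair $(X,(\mathrm{id}\otimes\pi)\widehat W^*)$, from which it can be recovered.

**1.2. Definition** [V2]. $G$ is *strongly regular* if the representation of $G\ltimes_{\rm f}S$ given by $(\mathrm{id},W^*)$ is an isomorphism onto $\mathcal K(H)$.

## 2. Complements on the canonical implementation

No regularity is assumed in this section.

### 2.1. A majorization inequality

Fix a left action $\alpha$ of $G$ on $Q$, with canonical implementation $U$, and a covariant representation $(\pi,u)$ on $K$.

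**2.1. Theorem.**

a) *Let $a\in\mathfrak N_{\widehat\varphi}\cap\mathfrak N_{\widehat\varphi}^*$, and put $\eta=\widehat\Lambda(a)$ and $\eta'=\widehat\nabla^{1/2}\eta$. For all $\mu\in\operatorname{dom}\widehat\nabla^{-1/4}$ and $z\in Q$,*
$$\|\pi(z)\,u(\omega_{\eta,\mu})\|^2\le4\,\|\widehat\nabla^{-1/4}\mu\|^2\,\|z\|\;\|z\,U(\omega_{\eta,\eta'})\| .$$

b) *Let $(z_i)$ be a bounded net in $Q$. If $\|z_iU(\omega)\|\to0$ for all $\omega\in M_*$, then $\|\pi(z_i)u(\omega)\|\to0$ for all $\omega\in M_*$.*

The proof needs a lemma, for which we fix the following notation. Let $\zeta\in K$ be a unit vector, and let $p$ be the support of the normal state $\omega_{\zeta,\zeta}\circ\pi$. Let $\theta$ be the sum of this state and a normal semifinite weight with support $1-p$. Then $\theta$ is nsf and $p$ lies in its centralizer. So $\xi=\Lambda_\theta(p)$ is a unit vector with $p\xi=\xi=J_\theta\xi$.

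The formula $v\Lambda_\theta(x)=\pi(x)\zeta$ defines a contraction $v$. Put
$$C=(1\otimes\zeta^*)\,u^*(1\otimes v),\qquad E(y)=(\mathrm{id}\otimes\omega_{\zeta,\zeta})\big(u^*(\mathrm{id}\otimes\pi)(y)\,u\big)\quad(y\in G\ltimes Q).$$
Then $C$ is a contraction, and $E$ is normal and positive.

**2.2. Lemma.**

a) *For $y\in\mathfrak N_{\widetilde\theta}$, we have $E(y)\in\mathfrak N_{\widehat\varphi}$ and $\widehat\Lambda(E(y))=C\widetilde\Lambda(y)$.*

b) *For $y\in\mathfrak N_{\widetilde\theta}\cap\mathfrak N_{\widetilde\theta}^*$, we have $\|\widehat\nabla^{1/4}\widehat\Lambda(E(y))\|^2\le\langle\widetilde\Lambda(y),\widetilde J\widetilde\Lambda(y^*)\rangle$.*

*Proof.* By (1.1), the equation defining a representation can be written
$$u_{23}^*W_{12}u_{23}=W_{12}u_{13}^*.$$
Take $y=(W(\omega)\otimes1)\alpha(x)$ with $\omega\in\mathcal I$ and $x\in\mathfrak N_\theta$. Put $b=(\mathrm{id}\otimes\omega_{\zeta,\pi(x)\zeta})(u^*)\in M$. By covariance,
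$$E(y)=(\mathrm{id}\otimes\omega_{\zeta,\pi(x)\zeta})\big(u^*(W(\omega)\otimes1)u\big)=(\omega\otimes\mathrm{id})\big(W(b\otimes1)\big).$$
By (1.4), $E(y)\in\mathfrak N_{\widehat\varphi}$ and $\widehat\Lambda(E(y))=b\,\xi(\omega)=C\widetilde\Lambda(y)$.

The map $E$ is normal, and $\widehat\Lambda$ is closed for the $\sigma$-weak and weak topologies. So we may replace $W(\omega)$ by any element of $\mathfrak N_{\widehat\varphi}$. By (V1), we may then take any $y\in\mathfrak N_{\widetilde\theta}$. This proves a).

Since $E(y^*)=E(y)^*$, part a) gives
$$\widehat J\widehat\nabla^{1/2}C\,\Xi=C\widetilde J\widetilde\nabla^{1/2}\Xi$$
for $\Xi\in\widetilde\Lambda(\mathfrak N_{\widetilde\theta}\cap\mathfrak N_{\widetilde\theta}^*)$. These vectors form a core for $\widetilde\nabla^{1/2}$. Hence $C$ maps $\operatorname{dom}\widetilde\nabla^{1/2}$ into $\operatorname{dom}\widehat\nabla^{1/2}$, and $\|\widehat\nabla^{1/2}C\Xi\|\le\|\widetilde\nabla^{1/2}\Xi\|$ on that domain. The Heinz–Kato inequality yields
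$$\|\widehat\nabla^{1/4}C\Xi\|^2\le\langle\Xi,\widetilde\nabla^{1/2}\Xi\rangle .$$
For $\Xi=\widetilde\Lambda(y)$, this is b). ∎

*Proof of the theorem.* We apply the lemma to $y=\alpha(p)(a\otimes1)\alpha(z^*p)$. By (V1), both $y$ and $y^*$ lie in $\mathfrak N_{\widetilde\theta}$, and
$$\widetilde\Lambda(y)=\alpha(p)(\eta\otimes z^*\xi),\qquad\widetilde\Lambda(y^*)=\alpha(pz)(\widehat\Lambda(a^*)\otimes\xi).$$
Since $\widehat J\widehat\Lambda(a^*)=\eta'$, (V2) gives
$$\widetilde J\widetilde\Lambda(y^*)=(1\otimes J_\theta pzJ_\theta)\,U(\eta'\otimes\xi).$$
This vector is fixed by $\alpha(p)$, because $\alpha(p)$ commutes with $1\otimes Q'$ and $\alpha(p)U=U(1\otimes p)$. Therefore
$$\langle\widetilde\Lambda(y),\widetilde J\widetilde\Lambda(y^*)\rangle=\langle J_\theta z^*\xi,\;zU(\omega_{\eta,\eta'})\xi\rangle\le\|z\|\,\|zU(\omega_{\eta,\eta'})\|. \tag{2.1}$$

Since $\pi(p)\zeta=\zeta$, we have $E(y)=E((a\otimes1)\alpha(z^*p))$. By 2.2 a),
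$$\widehat\Lambda(E(y))=(1\otimes\zeta^*)u^*(\eta\otimes\pi(z^*)\zeta).$$
Pairing with $\mu$, we find
$$\big|\langle\zeta,\pi(z)u(\omega_{\eta,\mu})\zeta\rangle\big|=\big|\langle\widehat\Lambda(E(y)),\mu\rangle\big|\le\|\widehat\nabla^{1/4}\widehat\Lambda(E(y))\|\;\|\widehat\nabla^{-1/4}\mu\| .$$
By 2.2 b) and (2.1), the square of the right side is at most $\|\widehat\nabla^{-1/4}\mu\|^2\|z\|\,\|zU(\omega_{\eta,\eta'})\|$. By (V2), this bound does not depend on $\theta$, so it holds for every unit vector $\zeta$. The norm of an operator is at most twice its numerical radius, and a) follows.

The functionals $\omega_{\eta,\mu}$ in a) are total in $M_*$. As the net is b) is bounded, b) follows from a). ∎

### 2.2. The case of two-sided translations

**2.3. Proposition.** *Let $(z_i)$ be a bounded net in $M$ such that $\|z_i\widehat s\check s\|\to0$ for all $\widehat s\in\widehat S$ and $\check s\in\check S$. Then, for all $\xi,\eta\in H$,*
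$$\|\Delta^{(2)}(z_i)(\xi\otimes1\otimes\eta)\|\to0 .$$

*Proof.* The commuting actions $\Delta$ and $\Delta^{\rm op}$ define a left action $\beta=(\mathrm{id}\otimes\Delta^{\rm op})\Delta$ of $G\times G^{\rm op}$ on $M$. By Proposition 5.1, its canonical implementation is $U=W_{13}^*V_{32}$. All slices $U(\omega)$ lie in $[\widehat S\check S]$, so $\|z_iU(\omega)\|\to0$.

On $K=H\otimes H\otimes H$, put $\pi=\Delta^{(2)}$ and $u=W_{13}^*V_{52}$, where $K$ occupies the legs $3,4,5$. By (1.1) and coassociativity, $(\pi,u)$ is a covariant representation for $\beta$. Theorem 2.1 b) gives
$$\|\Delta^{(2)}(z_i)(\widehat s\otimes1\otimes\check s)\|\to0,\qquad \widehat s\in\widehat S,\ \check s\in\check S .$$
Since $[\widehat SH]=[\check SH]=H$, the result follows. ∎

## 3. Convolution in a linking groupoid

In this section $G=(M,\Delta)$ is a locally compact quantum group, and $\Omega\in M\otimes M$ is a unitary $2$-cocycle:
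$$\Omega_{12}(\Delta\otimes\mathrm{id})(\Omega)=\Omega_{23}(\mathrm{id}\otimes\Delta)(\Omega).$$
In Section 4, the results will be applied to the product of a quantum group with its dual.

### 3.1. The off-diagonal corner

Put $\Omega^{(1)}=\Omega$ and $\Omega^{(2)}=1$. The *linking groupoid* of $\Omega$ is the algebra $M_2(\mathbb C)\otimes M$ with the coproduct
$$e_{ij}\otimes x\longmapsto(e_{ij}\otimes e_{ij})\otimes\Omega^{(i)}\Delta(x)\Omega^{(j)*}.$$
By [DC], its diagonal corners are quantum groups with monoidally equivalent duals. Its dual is a co-linking groupoid of the kind studied in [BC]. We work with the $(1,2)$ corner, and verify directly the formulas that we need.

**3.1. Notation.**

a) For $x\in M$, put $\Gamma(x)=\Omega\Delta(x)$. This map is isometric and coassociative, and
$$\Gamma^{(2)}(x):=(\Gamma\otimes\mathrm{id})\Gamma(x)=\Omega_{12}(\Delta\otimes\mathrm{id})(\Omega)\,\Delta^{(2)}(x). \tag{3.1}$$

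b) $\mathcal A$ is the Banach algebra $M_*$ with product $fg=(g\otimes f)\circ\Gamma$.

c) An *$\Omega$-representation* is a unitary $Z\in M\otimes B(K)$ with $(\Gamma\otimes\mathrm{id})Z=Z_{23}Z_{13}$. Then $f\mapsto Z(f)$ is a contractive homomorphism on $\mathcal A$.

d) Put $\mathcal L=\Omega W^*$ and $\mathcal R=\Omega V$. For $f\in\mathcal A$, put $\ell(f)=(f\otimes\mathrm{id})\mathcal L$ and $r(f)=(\mathrm{id}\otimes f)\mathcal R$.

By (1.1),
$$\Gamma(x)=\mathcal L(1\otimes x)W=\mathcal R(x\otimes1)V^*. \tag{3.2}$$
This is the cocycle case of the formula in [BC, §2.4] for the dual coproduct on an off-diagonal block. The twisted regular representations stand to the left of $x$, and the ordinary ones to its right.

**3.2. Lemma.** *The map $\ell:\mathcal A\to B(H)$ is an injective homomorphism.*

*Proof.* By the cocycle identity, (1.1) and (1.2),
$$(\Gamma\otimes\mathrm{id})\mathcal L=\Omega_{23}(\mathrm{id}\otimes\Delta)(\Omega)W_{23}^*W_{13}^*=\mathcal L_{23}\mathcal L_{13}.$$
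So $\mathcal L$ is an $\Omega$-representation.

Let $x,y\in\mathfrak N_\varphi$ and $\xi\in H$. From (1.3) and the identity $JyJ\Lambda(x)=xJ\Lambda(y)$, we get
$$(1\otimes JyJ)W^*(\xi\otimes\Lambda(x))=\Delta(x)(\xi\otimes J\Lambda(y)).$$
Multiplying by $\Omega$, which commutes with $1\otimes JyJ$, gives
$$JyJ\,\ell(f)\Lambda(x)=\big((f\otimes\mathrm{id})\Gamma(x)\big)J\Lambda(y).$$
Suppose $\ell(f)=0$. Then $(f\otimes\mathrm{id})\Gamma$ vanishes on $\mathfrak N_\varphi$, hence on $M$. So $f\otimes\mathrm{id}$ vanishes on $\Omega\Delta(M)(1\otimes M)$. This set is $\sigma$-weakly total in $M\otimes M$, and therefore $f=0$. ∎

### 3.2. Compactness

The main result of this section is the following.

**3.3. Theorem.** *Assume that $G$ is regular and that*
$$r(f')\,\ell(f)\in\mathcal K(H)\qquad\text{for all }f,f'\in\mathcal A. \tag{3.3}$$
*Then, for all $f,f'\in\mathcal A$, the operator $g\mapsto f'gf$ on $\mathcal A$ is compact.*

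The adjoint of $g\mapsto f'gf$ is
$$T_{f,f'}:M\to M,\qquad T_{f,f'}(x)=(f\otimes\mathrm{id}\otimes f')\Gamma^{(2)}(x).$$
The next lemma shows that each application of such a map improves the mode of convergence of a net.

**3.4. Lemma.** *Keep the hypotheses of 3.3. Let $T=T_{f,f'}$, and let $(x_i)$ be a bounded net in $M$.*

a) *If $x_i\to0$ $\sigma$-weakly, then $T(x_i)^*\to0$ strongly.*

b) *If $x_i^*\to0$ strongly, then $\|T(x_i)\widehat s\check s\|\to0$ for all $\widehat s\in\widehat S$ and $\check s\in\check S$.*

c) *If $\|x_i\widehat s\check s\|\to0$ for all $\widehat s\in\widehat S$ and $\check s\in\check S$, then $\|T(x_i)\|\to0$.*

*Proof.* As $M$ is in standard form, we can write $f=\omega_{\xi',\xi}$ and $f'=\omega_{\eta',\eta}$.

a) The net $y_i=(\mathrm{id}\otimes f')\Gamma(x_i)$ is bounded and tends to $0$ $\sigma$-weakly. We have $T(x_i)=(f\otimes\mathrm{id})\Gamma(y_i)$. So, by (3.2),
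$$T(x_i)^*\zeta=(\xi^*\otimes1)W^*(1\otimes y_i^*)\,\mathcal L^*(\xi'\otimes\zeta),\qquad\zeta\in H.$$
The vector $\mathcal L^*(\xi'\otimes\zeta)$ is a limit of finite sums of vectors $e\otimes s\zeta'$, with $e,\zeta'\in H$ and $s\in JSJ\subset M'$. Such a vector contributes
$$W^*(\omega_{\xi,e})\,s\;y_i^*\zeta' .$$
The operator $W^*(\omega_{\xi,e})s$ is compact by (1.5). The net $y_i^*\zeta'$ is bounded and tends to $0$ weakly. Each contribution thus tends to $0$ in norm, which proves a).

b) Applying both formulas in (3.2), we obtain $T(x)=A(1\otimes x\otimes1)B$, where
$$A=(\xi'^*\otimes1\otimes\eta'^*)\mathcal R_{23}\mathcal L_{12},\qquad B=W_{12}V_{23}^*(\xi\otimes1\otimes\eta).$$
Let $k$ be a finite rank projection fixing $\xi$ and $\eta$. Since $\widehat s$ commutes with the first leg of $V$,
$$B\widehat s\check s=\big(W(k\otimes\widehat s)\big)_{12}\big(V^*(\check s\otimes k)\big)_{23}(\xi\otimes1\otimes\eta).$$
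Here $W(k\otimes\widehat s)\in\mathcal K(H)\otimes\widehat S$ and $V^*(\check s\otimes k)\in\check S\otimes\mathcal K(H)$. Given $\varepsilon>0$, there is therefore a finite rank projection $P$ on $H$ with
$$\|(1-P\otimes1\otimes P)B\widehat s\check s\|<\varepsilon .$$
For $e,e'\in H$, we have
$$A(e\otimes1\otimes e')=r(\omega_{\eta',e'})\,\ell(\omega_{\xi',e}).$$
So $A_P=A(P\otimes1\otimes P)$ is compact, by (3.3). Since $x_i^*\to0$ strongly, it follows that $\|A_P(1\otimes x_i\otimes1)\|\to0$. Hence
$$\limsup_i\|T(x_i)\widehat s\check s\|\le\varepsilon\|A\|\sup_i\|x_i\|,$$
which proves b).

c) By (3.1),
$$\|T(x_i)\|\le\|\xi'\|\,\|\eta'\|\,\|\Delta^{(2)}(x_i)(\xi\otimes1\otimes\eta)\| .$$
The right side tends to $0$ by Proposition 2.3. ∎

*Proof of the theorem.* By the lemma, a composite of three maps $T_{f_j,f_j'}$ sends bounded $\sigma$-weakly convergent nets to norm convergent nets. The unit ball of $M$ is $\sigma$-weakly compact, so such a composite is a compact operator. By Schauder's theorem, $g\mapsto f'gf$ is compact whenever $f$ and $f'$ are both products of three elements.

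Since $\Gamma^{(2)}$ is injective, these products span a dense subspace of $\mathcal A$. The theorem follows by bilinearity and continuity. ∎

### 3.3. Spectral radius

**3.5. Corollary.** *Under the hypotheses of 3.3, we have $\operatorname{spr}_{\mathcal A}(f)\le\|\ell(f)\|$ for all $f\in\mathcal A$. In particular, $\operatorname{spr}Z(f)\le\|\ell(f)\|$ for every $\Omega$-representation $Z$.*

*Proof.* Let $D$ be the compact operator $g\mapsto fgf$ on $\mathcal A$. From $f^{2n+1}=D^n(f)$ we get $\operatorname{spr}_{\mathcal A}(f)^2\le\operatorname{spr}D$. We may assume that $\operatorname{spr}D>0$. By Riesz theory, there are $g\ne0$ and $\lambda\in\mathbb C$ with $fgf=\lambda g$ and $|\lambda|=\operatorname{spr}D$. Then
$$\ell(f)\ell(g)\ell(f)=\lambda\,\ell(g),$$
and $\ell(g)\neq0$ by Lemma 3.2. Hence $|\lambda|\le\|\ell(f)\|^2$. ∎

## 4. Strong regularity

In this section $G=(M,\Delta)$ is regular. We apply Section 3 to the regular quantum group $G\times\widehat G$. Its von Neumann algebra is $N=M\otimes\widehat M$, acting on $H\otimes H$, and we denote its coproduct by $\Delta_N$.

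Leg numbers now refer to single copies of $H$, so that $N$ occupies two legs. The unitaries of $G\times\widehat G$ corresponding to $W$ and $V$ are $W_{13}\widehat W_{24}$ and $V_{13}\widehat V_{24}$.

### 4.1. The linking groupoid of the quantum double

Put
$$\Omega=W_{32}\in M\otimes\widehat M\otimes M\otimes\widehat M .$$
By (1.2), both sides of the cocycle identity equal $W_{32}W_{54}W_{52}$. So $\Omega$ is a $2$-cocycle on $G\times\widehat G$. Up to conventions, $(N,\Omega\Delta_N(\cdot)\Omega^*)$ is the quantum double [BS, BV]. We use the notation 3.1 for this cocycle; in particular $\mathcal A=N_*$.

To a Heisenberg pair $(X,Y)$ on $K$, we associate the unitary
$$Z=Y_{23}X_{13}\in N\otimes B(K).$$
The standard pair gives $Z^0=W_{32}W_{13}^*$.

**4.1. Lemma.**

a) *$Z$ is an $\Omega$-representation, and it determines $X$ and $Y$.*

b) *For each $f$ in a dense subspace $\mathcal A_0$ of $\mathcal A$, there is $f^\sharp\in\mathcal A$ such that $Z(f)^*=Z(f^\sharp)$ for every Heisenberg pair.*

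c) *$[Z^0(\mathcal A)]=\mathcal K(H)$.*

*Proof.* a) With $K$ in the fifth leg, (1.6) gives
$$Z_{345}Z_{125}=Y_{45}X_{35}Y_{25}X_{15}=W_{32}\,Y_{45}Y_{25}\,X_{35}X_{15}=\Omega\,(\Delta_N\otimes\mathrm{id})(Z).$$
Suppose that another pair $(X',Y')$ gives the same $Z$. Then $Y_{23}^*Y_{23}'=X_{13}X_{13}'^*$. Comparing legs, both sides equal $1\otimes1\otimes t$ for a unitary $t$. Since $Y$ and $Y'=Y(1\otimes t)$ are both representations,
$$Y_{23}\,t_3\,Y_{13}\,t_3=Y_{23}Y_{13}\,t_3.$$
Hence $t=1$.

b) Let $f=\omega\otimes\nu$, where $\omega\in M_*$ and $\nu\in\widehat M_*$ admit $\omega^\sharp$ and $\nu^\sharp$ as in §1.2. Then $Z(f)=Y(\nu)X(\omega)$. By (1.6),
$$Z(f)^*=X(\omega^\sharp)Y(\nu^\sharp)=(\omega^\sharp\otimes\nu^\sharp\otimes\mathrm{id})(W_{12}Z).$$
So we can take $f^\sharp=(\omega^\sharp\otimes\nu^\sharp)(W\,\cdot\,)$. We let $\mathcal A_0$ be the span of these $f$.

c) We have $Z^0(\omega\otimes\nu)=(\mathrm{id}\otimes\nu)(W)\,W^*(\omega)$. Hence $[Z^0(\mathcal A)]=[S\widehat S]=\mathcal K(H)$. ∎

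**4.2. Proposition.** *For all $f\in\mathcal A$,*
$$\ell(f)=V(Z^0(f)\otimes1)V^*\qquad\text{and}\qquad r(f)\in V(1\otimes\mathcal K(H))V^* .$$
*In particular, $\|\ell(f)\|=\|Z^0(f)\|$, and condition (3.3) holds.*

*Proof.* By (1.1) and (1.2), $V_{34}W_{32}V_{34}^*=W_{32}W_{42}$. Also, $V_{34}$ commutes with $W_{13}$. Therefore
$$\mathcal L=W_{32}\widehat W_{24}^*W_{13}^*=W_{32}W_{42}W_{13}^*=V_{34}\,Z^0_{123}\,V_{34}^*,$$
which gives the first formula.

Again by (1.1) and (1.2), $W_{32}^*V_{12}W_{32}=V_{13}V_{12}$. Also, $V_{12}$ commutes with $\widehat V_{24}$. Therefore
$$\mathcal R=W_{32}V_{13}\widehat V_{24}=V_{12}\,W_{32}\widehat V_{24}\,V_{12}^* .$$
It follows that
$$r(\omega\otimes\nu)=V\big(1\otimes W(\omega)\,(\mathrm{id}\otimes\nu)(\widehat V)\big)V^* .$$
The operator $W(\omega)(\mathrm{id}\otimes\nu)(\widehat V)$ lies in $\widehat S\,JSJ$, so it is compact by (1.5). This gives the second formula.

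Together with 4.1 c), the two formulas show that $r(f')\ell(f)\in V(\mathcal K(H)\otimes\mathcal K(H))V^*=\mathcal K(H\otimes H)$. ∎

### 4.2. The uniqueness theorem

**4.3. Theorem.** *Let $G$ be a regular locally compact quantum group.*

a) *Every Heisenberg pair of $G$ is unitarily equivalent to a multiple of the standard pair.*

b) *$G$ is strongly regular.*

*Proof.* Let $(X,Y)$ be a Heisenberg pair on $K$, and let $f\in\mathcal A_0$. By Lemma 4.1,
$$Z(f^\sharp f)=Z(f)^*Z(f),\qquad Z^0(f^\sharp f)=Z^0(f)^*Z^0(f).$$
By Proposition 4.2, we may apply Corollary 3.5. It gives
$$\|Z(f)\|^2=\operatorname{spr}Z(f^\sharp f)\le\|\ell(f^\sharp f)\|=\|Z^0(f)\|^2 .$$
By density, $\|Z(f)\|\le\|Z^0(f)\|$ for all $f\in\mathcal A$.

By 4.1 c), there is thus a contraction $\Phi:\mathcal K(H)\to B(K)$ with $\Phi(Z^0(f))=Z(f)$. It is multiplicative by 4.1 a), and it preserves adjoints by 4.1 b). It is nondegenerate, because no nonzero vector is annihilated by all slices of the unitary $Z$.

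We can therefore identify $K$ with some $H\otimes K_0$ in such a way that $\Phi(k)=k\otimes1$. Then $Z=Z^0\otimes1$. By 4.1 a), $X=X^0\otimes1$ and $Y=Y^0\otimes1$. This proves a).

By a) and §1.4, every nondegenerate representation of $G\ltimes_{\rm f}S$ is a multiple of the one given by $(\mathrm{id},W^*)$. That representation is therefore faithful. Its image is $[S\widehat S]=\mathcal K(H)$, which proves b). ∎

No countability hypothesis has been used. The theorem applies in particular to every Kac algebra.

### 4.3. Applications

Strong regularity can now be replaced by regularity wherever it is assumed in [V2] and [NV]. Here is one instance.

**4.4. Corollary.** *Let $G$ be a second countable regular quantum group, and let $G_1$ be a closed quantum subgroup in the sense of [V2]. Let $C_0(G/G_1)$ be the quantum homogeneous space constructed there. Then the full crossed product $G\ltimes_{\rm f}C_0(G/G_1)$ is Morita equivalent to the full group C\*-algebra $C^*(G_1)$.*

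*Proof.* This is proved in [V2, §6] for strongly regular $G$, so Theorem 4.3 applies. ∎

Section 3 also gives a result on ordinary groups, with no amenability assumption.

**4.5. Corollary.** *Let $G$ be a second countable locally compact group, and let $c$ be a normalized Borel $2$-cocycle with values in $\mathbb T$. If $C_r^*(G,c)$ is isomorphic to $\mathcal K(H_0)$ for some Hilbert space $H_0$, then the canonical map $C^*(G,c)\to C_r^*(G,c)$ is an isomorphism.*

*Proof.* Take $M=L^\infty(G)$ and $\Omega=c$ in Section 3. Then $\mathcal A$ is the opposite algebra of $L^1(G,c)$, and $r$ is the regular $c$-representation, realized by right translations. The von Neumann algebra $r(\mathcal A)''$ is in standard form on $L^2(G)$, and its modular conjugation carries $r(f)^*$ to $\ell(f)$.

The hypothesis therefore gives $L^2(G)=H_0\otimes\overline{H_0}$, with
$$[r(\mathcal A)]=\mathcal K(H_0)\otimes1,\qquad[\ell(\mathcal A)]=1\otimes\mathcal K(\overline{H_0}).$$
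So (3.3) holds. By Corollary 3.5, for every $f\in L^1(G,c)$,
$$\|f\|_{C^*(G,c)}^2\le\operatorname{spr}_{L^1(G,c)}(f^**f)\le\|r(f)\|^2 .\qquad∎$$

## 5. Appendix: commuting actions

Let $\alpha_1,\alpha_2$ be left actions of $G_1,G_2$ on $Q$ which commute, in the sense that
$$(\mathrm{id}\otimes\alpha_2)\alpha_1(x)=\big((\mathrm{id}\otimes\alpha_1)\alpha_2(x)\big)_{213}.$$
Then $\beta=(\mathrm{id}\otimes\alpha_2)\alpha_1$ is a left action of $G_1\times G_2$. Let $U^1,U^2$ be the canonical implementations of $\alpha_1,\alpha_2$. We index the objects attached to $G_j$ by $j$. The following statement was used in 2.3, with $\theta$ the right Haar weight.

**5.1. Proposition.** *Suppose that $Q$ has an nsf weight $\theta$ which is $\delta_1^{-1}$-invariant for $\alpha_1$. Then the canonical implementation of $\beta$ is $U^1_{13}U^2_{23}$.*

*Proof.* Let $Q_2=G_2\ltimes Q$, and let $\theta_2$ be the dual weight of $\theta$ on $Q_2$. For $y\in Q_2$, put $\gamma(y)=((\mathrm{id}\otimes\alpha_1)(y))_{213}$. Then
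$$\gamma(\alpha_2(x))=\beta(x),\qquad\gamma(a\otimes1)=1\otimes a\otimes1\qquad(x\in Q,\ a\in\widehat M_2).$$
So $\gamma$ is an action of $G_1$ on $Q_2$, and $G_1\ltimes Q_2=(G_1\times G_2)\ltimes Q$.

On this algebra, we compare the dual weight of $\theta_2$ for $\gamma$ with the dual weight of $\theta$ for $\beta$. By (V1), both GNS maps have a core spanned by the elements $(a_1\otimes a_2\otimes1)\beta(x)$, with $a_j\in\mathfrak N_{\widehat\varphi_j}$ and $x\in\mathfrak N_\theta$. Both send such an element to $\widehat\Lambda_1(a_1)\otimes\widehat\Lambda_2(a_2)\otimes\Lambda_\theta(x)$. The two weights and their GNS maps therefore coincide. Let $\widetilde J$ be their modular conjugation.

The dual action on $Q_2\subset B(H_2)\otimes Q$ involves only the first leg, and $\gamma$ involves only the second. So these two actions commute, and the operator-valued weight from $Q_2$ to $\alpha_2(Q)$ is $\gamma$-equivariant. It follows that $\theta_2$ is $\delta_1^{-1}$-invariant for $\gamma$.

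We can thus apply (V3) to both $(\gamma,\theta_2)$ and $(\alpha_1,\theta)$. For $a\in\mathfrak N_{\widehat\varphi_2}$ and $x\in\mathfrak N_\theta$, we have
$$(\omega\otimes\mathrm{id})\gamma\big((a\otimes1)\alpha_2(x)\big)=(a\otimes1)\,\alpha_2\big((\omega\otimes\mathrm{id})\alpha_1(x)\big).$$
Hence the canonical implementation of $\gamma$ is $U^1_{13}$. Using (V2) twice, we conclude that
$$\widetilde J=U^1_{13}(\widehat J_1\otimes J_{\theta_2})=U^1_{13}U^2_{23}(\widehat J_1\otimes\widehat J_2\otimes J_\theta).\qquad∎$$
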